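\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\CK}{\mathrm{CK}}

\title{Infinite Time Recognizability from a Single Generic Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carl proved that a real which an Infinite Time Turing Machine (ITTM) recognizes from all oracles in a comeager set is recognizable, and Carl and Schlicht proved the analogue for sets of positive measure. We show that one oracle suffices: if $x$ is recognizable from some $y$ that is ITTM-generic or ITTM-random relative to $x$, then $x$ is recognizable. The theorem holds for all effectively $\sigma$-linked ideals, and hence also applies to fast growing functions as oracles. We determine the exact level of the constructible hierarchy over which $y$ has to be generic or random. For this, we construct a real that is random over $L_\Sigma$ but not ITTM-random, which answers a question of Angl\`es d'Auriac and Monin. For Infinite Time Register Machines (ITRMs), the theorem holds for category and measure, but fails for fast growing functions.
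\end{abstract}

\section{Introduction}

A typical oracle is of no help in computing a given real: the Turing cone above a non-recursive real is both meager and null. Infinite time machines can also \emph{recognize} a real $x$, that is, decide the set $\{x\}$, and they can do so for reals which they cannot compute \cite{HL}. The main theorem of Carl \cite{Ca1} states that $x$ is ITTM-recognizable if one program recognizes it from all oracles in a comeager set. Carl extends this to non-meager Borel sets, and allows the program to vary with the oracle if all $\mathbf{\Sigma}^1_2$ sets have the Baire property. Carl and Schlicht \cite{CS2} obtain the same conclusion, without a uniformity assumption, for sets of positive measure, and note that their method also applies to category.

These theorems need a large set of oracles. They do not say whether a particular generic $y$ can help to recognize $x$. The obstacle is that recognizing $x$ from $y$ is a requirement on continuum many computations $P^{z\oplus y}$, and no $y$ is generic relative to all $z$. We overcome this by showing that countably many $z$, which can be computed from $x$, suffice to expose every incorrect program.

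Our argument uses few properties of the meager and the null ideal. We call the $\sigma$-ideals with these properties \emph{effectively linked} (Definition \ref{linked}). They include the ideals of all effectively presented $\sigma$-linked Suslin forcings. A real is \emph{$I$-generic relative to $x$} if it avoids all sets in $I$ that are ITTM-semidecidable in the oracle $x$. For the meager and the null ideal, this is ITTM-genericity and ITTM-randomness relative to $x$, as studied in \cite{CS2} and \cite{AM}.

Our results, all proved in ZFC, are the following.

\begin{enumerate}
\item (Theorem \ref{main}) Let $I$ be effectively linked. If $x$ is ITTM-recognizable from a single real that is $I$-generic relative to $x$, then $x$ is ITTM-recognizable.
\end{enumerate}
Thus recognizability from all elements of an arbitrary set $Y\notin I$ implies recognizability, which contains the theorems quoted above. It also follows that a real is recognizable if it is recognizable from every sufficiently fast growing function (Corollary \ref{sets}).

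\begin{enumerate}\setcounter{enumi}{1}
\item (Theorem \ref{levels}) It suffices that the oracle is Cohen-generic over $L_{\Sigma^x}[x]$ or random over $L_{\Sigma^x+1}[x]$. Neither level can be lowered.
\item (Theorem \ref{separation}) Some real is random over $L_\Sigma$, but not ITTM-random.
\end{enumerate}
Here $\Sigma^x$ is the supremum of the ordinals accidentally writable from $x$. Angl\`es d'Auriac and Monin \cite{AM} showed that Cohen-genericity over $L_\Sigma$ coincides with ITTM-genericity and asked whether the same is true for randomness. The negative answer (3) gives the lower bound for measure in (2).

\begin{enumerate}\setcounter{enumi}{3}
\item (Theorem \ref{itrm}, Proposition \ref{itrmfail}) For ITRMs, the analogue of (1) holds for category and measure, while the statement on fast growing functions fails.
\end{enumerate}
In particular, the two questions of \cite{Ca1} on ITRMs, concerning non-uniform recognizability and sets of positive measure, have positive answers.

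\bigskip
\textbf{Notation}: Reals are elements of $2^\omega$, and functions in $\omega^\omega$ are identified with their graphs. We write $[s]$ for the basic open set given by $s\in2^{<\omega}$, $\mu$ for Lebesgue measure, and $\M$, $\N$ for the meager and the null ideal. For $S\subseteq2^\omega\times2^\omega$, let $S_z=\{u:(z,u)\in S\}$. $\WO$ is the set of codes for countable ordinals, $|w|$ is the ordinal coded by $w$, and $\omega_k^{\CK,z}$ is the $k$th $z$-admissible ordinal above $\omega$.

A program $P$ \emph{recognizes $x$ from $y$} if $P^{x\oplus y}\downarrow=1$ and $P^{z\oplus y}\downarrow=0$ for all $z\neq x$. Nothing is required for oracles other than $y$. It \emph{semirecognizes $x$ from $y$} if $P^{z\oplus y}$ halts exactly when $z=x$. For $y=0$, we omit `from $y$'.

A \emph{test} is a real coding a sequence of open sets $U_m$ with $\mu(U_m)\leq2^{-m}$, and $u$ \emph{passes} it if $u\notin\bigcap_mU_m$. A real is \emph{Cohen-generic over} a set $A$ if it meets all dense subsets of $2^{<\omega}$ in $A$. It is \emph{random over} $A$ if it avoids all null Borel sets with a code in $A$.

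\section{Infinite Time Register Machines}

We begin with ITRMs, for which the first of our two ideas already suffices. For the definition of these machines, see \cite{KM}.

Let $I\in\{\M,\N\}$ and $s\in2^{<\omega}$. If $I=\M$, let $\F_s$ consist of the Borel sets that are comeager in $[s]$. If $I=\N$, let it consist of the Borel sets $B$ with $\mu(B\cap[s])>\mu([s])/2$. No two members of $\F_s$ are disjoint. By the Baire property and the Lebesgue density theorem, respectively, a Borel set is outside $I$ if and only if it belongs to some $\F_s$. We use the following classical facts, see \cite{Ke} and \cite{Sa2}.

\begin{thm}\label{edst}
Let $I\in\{\M,\N\}$.

(a) If $B\subseteq2^\omega\times2^\omega$ is $\Delta^1_1(w)$, then so is $\{(s,z):B_z\in\F_s\}$, uniformly. In particular, on Borel codes $c$, the relation `the set coded by $c$ is in $\F_s$' agrees with a $\Sigma^1_1$ relation.

(b) A real that meets all dense sets (passes all tests) hyperarithmetical in $w$ avoids all meager (null) $\Delta^1_1(w)$ sets.
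\end{thm}

\begin{lemma}\label{itrmfacts}
(a) For each ITRM-program $P$ there is $k$ such that, for all $z$, $P^z$ halts before $\omega_k^{\CK,z}$ or not at all.

(b) For each $k$, a code for $\omega_k^{\CK,z}$ is ITRM-computable uniformly in $z$. All $\Sigma^1_1$ relations are ITRM-decidable.

(c) For all $z$ and $k$, the set $\{u:\omega_k^{\CK,z\oplus u}\neq\omega_k^{\CK,z}\}$ is meager and null.
\end{lemma}
\begin{proof}
For (a), (b) and meagerness in (c), see \cite{KM}, \cite{Ko} and Section 2 of \cite{Ca1}. The rest follows from two theorems of Sacks. Every countable $z$-admissible $\alpha>\omega$ is $\omega_1^{\CK,a}$ for some $a\geq_Tz$ \cite{Sa1}, and $\omega_1^{\CK,a\oplus u}=\omega_1^{\CK,a}$ for almost all $u$ \cite{Sa2}. So $\alpha$ is $z\oplus u$-admissible for almost all $u$.
\end{proof}

The idea is to modify a recognizing program so that it accepts at most one real, whatever the oracle is.

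\begin{thm}\label{itrm}
Let $I\in\{\M,\N\}$, and suppose that $y$ avoids all sets in $I$ that are ITRM-decidable in the oracle $x$. If $x$ is ITRM-recognizable from $y$, then $x$ is ITRM-recognizable.
\end{thm}
\begin{proof}
Let $P$ recognize $x$ from $y$, and choose $k$ for $P$ by Lemma \ref{itrmfacts}(a). Put $(z,u)\in R$ if and only if $z$ is the unique real $z'$ such that $P^{z'\oplus u}$ halts with output $1$ before time $\omega_k^{\CK,z\oplus u}$. Given a code for this ordinal, this is a conjunction of a $\Sigma^1_1$ and a $\Pi^1_1$ statement. Hence $R$ is decided by some ITRM-program $Q$. We have $y\in R_x$, so $R_x\notin I$.

The sections of $R$ are pairwise disjoint. Indeed, if $u\in R_z\cap R_{z'}$ and $\omega_k^{\CK,z'\oplus u}\leq\omega_k^{\CK,z\oplus u}$, then the uniqueness of $z$ gives $z'=z$.

Choose $m$ for $Q$ by Lemma \ref{itrmfacts}(a), and let $B_z\subseteq R_z$ be the Borel set of all $u$ such that $Q^{z\oplus u}$ halts with output $1$ before $\omega_m^{\CK,z}$. By Lemma \ref{itrmfacts}(c), $R_x\setminus B_x\in I$. So $B_x\in\F_s$ for some $s$, and disjointness gives $\{z:B_z\in\F_s\}=\{x\}$. This set is ITRM-decidable by Lemma \ref{itrmfacts}(b) and Theorem \ref{edst}(a).
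\end{proof}

As there are only countably many programs, we obtain:

\begin{corollary}
If $x$ is not ITRM-recognizable, then the oracles from which $x$ is ITRM-recognizable form a meager null set.
\end{corollary}

The next proposition should be compared with Corollary \ref{sets}(b). Its proof uses the familiar way of obtaining hyperjumps from fast growing functions (cf.\ \cite{So}).

\begin{prop}\label{itrmfail}
There are $f\in\omega^\omega$ and an ITRM-unrecognizable real $x$ such that $x$ is ITRM-computable from every $g\geq f$.
\end{prop}
\begin{proof}
Let $h_0=0$, let $h_{n+1}$ be the set of indices of well-founded $h_n$-recursive trees on $\omega$, and let $h=\bigoplus_nh_n$. Pick a branch through each ill-founded tree that is recursive in $h$, and let $f$ eventually dominate these branches. For $g\geq f$, such a tree is ill-founded if and only if, for some $m$, it has infinitely many nodes bounded by $g+m$. So one arithmetical formula defines $h_{n+1}$ from $h_n\oplus g$ for all $n$, and $h$ is hyperarithmetical in $g$.

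Let $x$ be arithmetical in $h$ and meet all $h$-recursive dense sets. Then $x$ is ITRM-computable from each $g\geq f$. Every real in $L_{\omega_\omega^{\CK}}$ is recursive in some $h_n$ (see \cite{Ko}), so $x$ is Cohen-generic over $L_{\omega_\omega^{\CK}}$. Such reals avoid all ITRM-decidable meager sets \cite[Section 3]{Ca2}. Hence $\{x\}$ is not ITRM-decidable.
\end{proof}

\section{Infinite Time Turing Machines}

From now on, all computational notions refer to ITTMs. These have no time bounds as in Lemma \ref{itrmfacts}, and the argument above will only show that $x$ is semirecognizable. This is strictly weaker than recognizability \cite{CSW}, so a second idea is needed.

We use the conventions of \cite{HL}. At limit times, the head is reset, the machine enters a limit state, and each cell takes the limit superior of its earlier values. A computation \emph{loops from $\beta$ to $\gamma$} if $\beta<\gamma$ are limit ordinals, it has not halted by time $\gamma$, the configurations at $\beta$ and $\gamma$ agree, and all cells containing $0$ at $\beta$ keep this value up to $\gamma$. Such a computation never halts \cite{HL}.

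A real is \emph{writable} from $z$ if it is the output of a halting computation in the oracle $z$. It is \emph{accidentally writable} from $z$ if it appears on a tape during some computation in this oracle. The suprema of the ordinals with such codes are $\lambda^z$ and $\Sigma^z$. We drop the superscript if $z=0$. Let $U$ be the universal program, which simulates all programs in parallel.

\begin{thm}[Welch \cite{We2}, \cite{We3}]\label{welch}
Let $z$ be a real.

(a) $\lambda^z$ is the strict supremum of the halting times in the oracle $z$. The reals writable (accidentally writable) from $z$ are those in $L_{\lambda^z}[z]$ (in $L_{\Sigma^z}[z]$).

(b) There is $\zeta^z$ with $L_{\lambda^z}[z]\prec_{\Sigma_1}L_{\zeta^z}[z]\prec_{\Sigma_2}L_{\Sigma^z}[z]$ such that $(\zeta^z,\Sigma^z)$ is the lexicographically least pair $\beta<\gamma$ with $L_\beta[z]\prec_{\Sigma_2}L_\gamma[z]$. The ordinal $\zeta^z$ is $z$-admissible, $\Sigma^z$ is a limit of $z$-admissibles, and both corresponding levels satisfy `every set is countable'.

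(c) Every non-halting computation in the oracle $z$ loops from $\zeta^z$ to $\Sigma^z$. The computation $U^z$ does not loop from any $\beta$ to any $\gamma<\Sigma^z$.
\end{thm}

The following tools are standard.

\begin{lemma}\label{tools}
(a) $\Sigma^1_1$ relations are decidable. There is a total program which, given a $\Sigma^1_1$ definition with a real parameter, writes an element of the set defined if there is one.

(b) For $w\in\WO$, an arithmetical statement about the configurations of $P^z$ up to time $|w|$, indexed along $w$, defines a Borel set of reals $z$. This set has a code that is arithmetical in $w$, uniformly.

(c) If $D$ is decidable, then the set of all $z$ such that $(z,w)\in D$ for some $w$ accidentally writable from $z$ is semidecidable.

(d) If $Q$ halts on all reals and $c\in L_{\Sigma^z}[z]$, then the computation $Q^c$ is an element of $L_{\Sigma^z}[z]$.
\end{lemma}
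\begin{proof}
(a) Well-foundedness is decidable \cite{HL}, so we can compute the leftmost branch of an ill-founded tree.

(b) The codes are built by recursion along $w$.

(c) Run $U^z$, pausing after each step to test the contents of all simulated tapes. The pauses do not affect the simulation at limit times.

(d) Let $Q'$, on input $c$, run all programs in the oracle $c$ until one outputs a code for an ordinal above the halting time of $Q^c$, and return this code. By Theorem \ref{welch}(a), $Q'$ is total. Applying $Q'$ during the pauses in (c), we see that its output on $c$ is accidentally writable from $z$. So $Q^c$ halts before $\Sigma^z$, which is a limit of $z$-admissibles.
\end{proof}

\subsection{Effectively Linked Ideals}

\begin{defini}\label{linked}
A proper $\sigma$-ideal $I$ on $2^\omega$ is \emph{effectively linked} if there are families $\F_n$, $n\in\omega$, of Borel sets such that:
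\begin{itemize}
\item[(L1)] A Borel set is outside $I$ if and only if it belongs to some $\F_n$.
\item[(L2)] If $A\in\F_n$, $B$ is Borel and $A\setminus B\in I$, then $B\in\F_n$.
\item[(L3)] No two members of the same $\F_n$ are disjoint.
\item[(L4)] The relation `$c$ is a Borel code for a member of $\F_n$' is decidable.
\end{itemize}
A set of reals is \emph{$n$-large} if it has a subset in $\F_n$.
\end{defini}

By Theorem \ref{edst}(a), the families $\F_s$ show that $\M$ and $\N$ are effectively linked. Further examples come from forcing.

\begin{prop}\label{suslin}
Let $\PP=\bigcup_n\PP_n$ be a forcing whose conditions are reals, where any two elements of $\PP_n$ are compatible, and let $\dot y$ be a name for a real. Suppose that the relations $p\in\PP_n$, $p\perp q$ and $p\Vdash\dot y(k)=1$ are $\Sigma^1_1$. Then the ideal generated by the Borel sets $B$ with $\Vdash\dot y\notin B$ is effectively linked.
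\end{prop}
\begin{proof}
Let $B\in\F_n$ if some $p\in\PP_n$ forces $\dot y\in B$. Then (L1)--(L3) follow from the absoluteness of inclusions between coded Borel sets.

For (L4), we first compute a maximal antichain in a downward closed set $E\subseteq\PP$, given by a $\Sigma^1_1$ definition with a real parameter. Keep a table with $\omega$ rows, initially empty. As long as there are $n$ and $p\in E\cap\PP_n$ such that $p$ is incompatible with all entries, find such a pair by Lemma \ref{tools}(a) and enter $p$ in row $n$. That row was empty, since elements of $\PP_n$ are compatible. As no row is written twice, the table is preserved at limit times and the procedure halts.

Whether $c$ is a Borel code is decidable. If it is, we compute, by recursion on its well-founded tree, a countable set $A_B\subseteq\PP$ for each set $B$ occurring in $c$, such that the supremum of $A_B$ is the Boolean value of $\dot y\in B$. For $B=\{u:u(k)=1\}$, apply the procedure to $\{p:p\Vdash\dot y(k)=1\}$. For a countable union, take the union of the sets already computed. For the complement of $B$, apply the procedure to $\{p:\forall q\in A_B\ p\perp q\}$. Finally, $B\in\F_n$ if and only if some $p\in\PP_n$ is incompatible with all elements of $A_{2^\omega\setminus B}$, which is a $\Sigma^1_1$ question.
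\end{proof}

For the rest of this section, fix an effectively linked ideal $I$ and families $\F_n$ as in Definition \ref{linked}. For $\M$, the next lemma goes back to Welch \cite{We1} (see also \cite{CH}, \cite{CS1}), and for $\N$ to Carl and Schlicht \cite{CS2}. Their proofs use forcing over $L_\Sigma$. Ours only uses (L1)--(L4).

\begin{lemma}\label{reflect}
For every program $P$ and every real $z$, the set of all $u$ such that $P^{z\oplus u}$ halts at a time $\geq\zeta^z$ belongs to $I$.
\end{lemma}
\begin{proof}
In this proof, write $\zeta,\Sigma$ for $\zeta^z,\Sigma^z$. We regard a halted computation as keeping its last configuration, and we add an imaginary cell that contains $0$ until the machine halts and $1$ from then on. Fix a cell. For $\alpha<\beta\leq\Sigma$, consider the Borel sets
\begin{align*}
D(\alpha,\beta)&=\{u:\text{in $P^{z\oplus u}$, the cell contains $0$ at all times in }[\alpha,\beta)\},\\
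C&=\textstyle\bigcup_{\alpha<\zeta}D(\alpha,\zeta).
\end{align*}
For ordinals below $\Sigma$, the relations $D(\alpha,\beta)\in\F_n$ and $D(\alpha,\beta)\setminus D(\alpha,\gamma)\in\F_n$ are $\Delta_1$ over $L_\Sigma[z]$ in the parameter $z$. Indeed, by (L4) and Lemma \ref{tools}(b), a total program decides them from $z$ and arbitrary codes for the ordinals. Such codes exist in $L_\Sigma[z]$, and so do the computations by Lemma \ref{tools}(d).

\medskip
\textbf{Claim 1}: If $\alpha<\zeta<\gamma<\Sigma$, then $D(\alpha,\zeta)\setminus D(\alpha,\gamma)\in I$.

Otherwise this set is in some $\F_n$. By $\Sigma_1$-elementarity, there are $\alpha<\beta'<\gamma'<\zeta$ with $D(\alpha,\beta')\setminus D(\alpha,\gamma')\in\F_n$. Since $D(\alpha,\zeta)\subseteq D(\alpha,\gamma')$, the two sets are disjoint, contradicting (L3).

\medskip
\textbf{Claim 2}: If $\gamma<\Sigma$, then $D(\gamma,\Sigma)\setminus C\in I$.

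Otherwise this set is in some $\F_n$. By (L2), $L_\Sigma[z]$ satisfies the $\Pi_1$ statement $\forall\delta>\gamma\ D(\gamma,\delta)\in\F_n$. By $\Sigma_2$-elementarity, it satisfies the same statement for some $\gamma'<\zeta$ in place of $\gamma$. In particular, $D(\gamma',\zeta)\in\F_n$. But $D(\gamma',\zeta)\subseteq C$, again contradicting (L3).

\medskip
Let $u$ avoid the countably many sets in the two claims, for all cells, and suppose that $P^{z\oplus u}$ does not halt before $\zeta$. By Claim 1, every cell containing $0$ at time $\zeta$ keeps this value up to $\Sigma$. This includes the imaginary cell, so the machine has not halted by then. By Claim 2, every cell containing $0$ at time $\Sigma$ does so at time $\zeta$. Thus the computation loops from $\zeta$ to $\Sigma$.
\end{proof}

\begin{corollary}\label{closure}
Let $S\subseteq2^\omega\times2^\omega$ be semidecidable.

(a) If $S_z\notin I$, then $S_z$ is $n$-large for some $n$.

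(b) The set $\{(n,z):S_z\text{ is $n$-large}\}$ is semidecidable.
\end{corollary}
\begin{proof}
Let $P$ semidecide $S$, and let $S_z^\alpha$ be the Borel set of all $u$ such that $P^{z\oplus u}$ halts before $\alpha$. By Lemma \ref{reflect}, $S_z\setminus S_z^{\zeta^z}\in I$. So (a) follows from (L1). By (L2), $S_z$ is $n$-large if and only if $S_z^{\zeta^z}\in\F_n$, and hence if and only if $S_z^{|w|}\in\F_n$ for some $w\in\WO$ that is accidentally writable from $z$. Now (b) follows from (L4) and Lemma \ref{tools}(c).
\end{proof}

\subsection{Removing the Oracle}

\begin{lemma}\label{semi}
If $y$ is $I$-generic relative to $x$ and $x$ is semirecognizable from $y$, then $x$ is semirecognizable.
\end{lemma}
\begin{proof}
Let $P$ semirecognize $x$ from $y$. Put $(z,u)\in R$ if there is $w\in\WO$, accidentally writable from $z\oplus u$, such that $z$ is the unique real $z'$ for which $P^{z'\oplus u}$ halts before $|w|$. By Lemma \ref{tools}, $R$ is semidecidable. Its sections are pairwise disjoint: if $w$ witnesses $u\in R_z$, $w'$ witnesses $u\in R_{z'}$ and $|w'|\leq|w|$, then $z'=z$.

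By Theorem \ref{welch}(a), $y\in R_x$. As $R_x$ is semidecidable in $x$, it follows that $R_x\notin I$, so $R_x$ is $n$-large for some $n$. By (L3), $\{z:R_z\text{ is $n$-large}\}=\{x\}$. This set is semidecidable by Corollary \ref{closure}(b).
\end{proof}

We come to the second idea. If $x$ is semirecognizable but not recognizable, then a program that diverges on $x$ must diverge on some other real. We show that $x$ can compute such a real. The case distinction according to whether the input reaches the halting time on $x$ is borrowed from the proof in \cite[Section 3.1]{CSW} that recognizable reals have countable decision times.

\begin{lemma}\label{basis}
Let $x$ be semirecognizable but not recognizable, and let $A_n$, $n\in\omega$, be uniformly semidecidable sets of reals. Then there is a sequence $(z_n)_{n\in\omega}$ of reals different from $x$ that is writable from $x$ and satisfies $z_n\notin A_n$ whenever $x\notin A_n$.
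\end{lemma}
\begin{proof}
Let $Q$ halt exactly on $x$, and let $\alpha<\lambda^x$ be its halting time. Let
\[H=\{z\neq x:\Sigma^z>\alpha\}.\]
Then $z\in H$ if and only if there is $w\in\WO$, accidentally writable from $z$, such that $Q^{z'}$ halts before $|w|$ for some $z'\neq z$. So $H$ is semidecidable by Lemma \ref{tools}. Let $W_n$ be a program, obtained effectively from $n$, that semidecides $H\cup A_n$, and put
\[Z_n=2^\omega\setminus(H\cup A_n\cup\{x\}).\]
If $x\notin A_n$, then $Z_n\neq\emptyset$. For otherwise $W_n$ would halt exactly on the reals other than $x$, and running it in parallel with $Q$ would recognize $x$.

Every $z\in Z_n$ has $\Sigma^z\leq\alpha$. By Theorem \ref{welch}(c), and since looping computations do not halt,
\[Z_n=\{z\neq x:W_n^z\text{ loops from $\beta$ to $\gamma$ for some }\beta<\gamma\leq\alpha\}.\]
Hence $Z_n$ is $\Sigma^1_1$ in $x$ and a code for $\alpha$, uniformly in $n$. Such a code is writable from $x$. Use Lemma \ref{tools}(a) to write some $z_n\in Z_n$ if $Z_n\neq\emptyset$, and let $z_n$ be the bitwise complement of $x$ otherwise.
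\end{proof}

\begin{thm}\label{main}
Let $I$ be effectively linked and let $y$ be $I$-generic relative to $x$. If $x$ is recognizable from $y$, then $x$ is recognizable.
\end{thm}
\begin{proof}
Let $P$ recognize $x$ from $y$, and assume that $x$ is not recognizable. By Lemma \ref{semi}, $x$ is semirecognizable. Let
\[S_z=\{u:P^{z\oplus u}\downarrow=0\},\qquad A_n=\{z:S_z\text{ is $n$-large}\}.\]
By Corollary \ref{closure}(b), the $A_n$ are uniformly semidecidable. Take $(z_n)_{n\in\omega}$ as in Lemma \ref{basis} and let
\[G=\{u:P^{x\oplus u}\downarrow=1\}\cap\bigcap_{n\in\omega}S_{z_n}.\]
This set is semidecidable in $x$: write the sequence $(z_n)_{n\in\omega}$ and run the countably many computations one after the other. Since all $z_n$ differ from $x$, we have $y\in G$. Hence $G\notin I$, and $G$ is $n$-large for some $n$ by Corollary \ref{closure}(a).

As $S_x$ is disjoint from $G$, (L3) gives $x\notin A_n$, and therefore $z_n\notin A_n$. But $S_{z_n}\supseteq G$ is $n$-large, a contradiction.
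\end{proof}

\begin{corollary}\label{sets}
(a) Let $I$ be effectively linked and let $Y\notin I$ be any set of reals. If $x$ is recognizable from every $y\in Y$, by a program that may depend on $y$, then $x$ is recognizable.

(b) Let $f\in\omega^\omega$. If $x$ is recognizable from every $g\geq f$, then $x$ is recognizable.

Both statements also hold for semirecognizability.
\end{corollary}
\begin{proof}
(a) Only countably many sets are semidecidable in $x$, so $Y$ contains a real that is $I$-generic relative to $x$. Apply Theorem \ref{main} or Lemma \ref{semi}.

(b) Hechler forcing consists of the pairs $(s,h)\in\omega^{<\omega}\times\omega^\omega$, where $(s',h')\leq(s,h)$ if $s'\supseteq s$, $h'\geq h$, and $s'(k)\geq h(k)$ for $|s|\leq k<|s'|$. Conditions with the same $s$ are compatible. Let $\dot y$ name the graph of the generic function. The relations in Proposition \ref{suslin} are then arithmetical. Since $(\emptyset,f)$ forces $\dot y\geq f$, the set $\{g:g\geq f\}$ is outside the associated ideal, and (a) applies.
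\end{proof}

\textbf{Remark}: A real $a$ can be added as an oracle throughout this section, including (L4). Thus, if $x$ is recognizable from $a\oplus y$ and $y$ is $I$-generic relative to $a\oplus x$, then $x$ is recognizable from $a$. In the terminology of \cite{Ca1}, there are no $r$-extracting reals for ITTMs.

\section{The Required Amount of Genericity}

We now determine over which level of $L[x]$ the oracle has to be Cohen-generic or random. The following lemma is essentially known (cf.\ \cite{CS2}).

\begin{lemma}\label{dich}
Let $B=\{v:\lambda^v>\Sigma\}$. Then $B$ is semidecidable, meager and null, and
\[v\notin B\iff(\zeta^v,\Sigma^v)=(\zeta,\Sigma)\iff L_\zeta[v]\prec_{\Sigma_2}L_\Sigma[v].\]
\end{lemma}
\begin{proof}
Call $(\beta,\gamma)$ a \emph{$\Sigma_2$-pair} if $\beta<\gamma$ and $L_\beta\prec_{\Sigma_2}L_\gamma$. The existence of a $\Sigma_2$-pair is a $\Sigma_1$ sentence. It fails in $L_\zeta$ by minimality, and hence in $L_\Sigma$. So there is no $\Sigma_2$-pair with $\gamma<\Sigma$. There is only one with $\gamma=\Sigma$, since two different first coordinates would form a $\Sigma_2$-pair.

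Now $(\zeta^v,\Sigma^v)$ is a $\Sigma_2$-pair. If it is not $(\zeta,\Sigma)$, then $\Sigma^v>\Sigma$. Then the sentence holds in $L_{\Sigma^v}[v]$, hence in $L_{\lambda^v}[v]$, and so $v\in B$. The remaining implications follow from Theorem \ref{welch}(b).

It also follows that $v\in B$ if and only if codes for a $\Sigma_2$-pair are accidentally writable from $v$. So $B$ is semidecidable by Lemma \ref{tools}(c). It is meager and null by Lemma \ref{reflect} with $z=0$.
\end{proof}

Enumerate the parameter-free $\Pi_1$ formulas with one free variable as $(\varphi_i)_{i\in\omega}$. For $\xi<\delta$, let $n(\xi,\delta)$ be the least $i$ such that $\xi$ is the least ordinal satisfying $\varphi_i$ in $L_\delta$. If there is no such $i$, let $n(\xi,\delta)=\infty$. For fixed $\delta$, no finite value is taken twice. The next lemma refines the known fact that $\Sigma$ is not admissible.

\begin{lemma}\label{marker}
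On the interval $(\zeta,\Sigma)$, the function $\delta\mapsto n(\zeta,\delta)$ is finite, non-decreasing and unbounded in $\omega$.
\end{lemma}
\begin{proof}
Let $J$ be the set of all $i$ such that no ordinal satisfies $\varphi_i$ in $L_\zeta$. If $i\notin J$, then some $\xi<\zeta$ satisfies $\varphi_i$ in $L_\Sigma$, and hence in every $L_\delta$ with $\zeta<\delta<\Sigma$. If $i\in J$, then no $\xi<\zeta$ satisfies $\varphi_i$ in any such $L_\delta$, and $L_\Sigma\models\neg\varphi_i(\zeta)$ by $\Sigma_2$-elementarity. In this case, let $\delta_i\in(\zeta,\Sigma)$ be least with $L_{\delta_i}\models\neg\varphi_i(\zeta)$. Then
\[n(\zeta,\delta)=\min\{i\in J:\delta<\delta_i\}.\]
So it suffices to show that $\theta=\sup_{i\in J}\delta_i$ equals $\Sigma$. Note that $J\neq\emptyset$, so $\theta>\zeta$.

Let $X$ be either the class of all ordinals, or the class of times at which a fixed cell of $U^0$ contains $1$, where this cell contains $1$ at time $\zeta$. In both cases, $X$ is $\Sigma_1$-definable and unbounded in $\zeta$. For $i\in J$, consider the following $\Sigma_1$ statement about $\xi$:
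\[\exists\gamma,\gamma'\ \bigl(\xi<\gamma<\gamma'\ \wedge\ L_\gamma\models\neg\varphi_i(\xi)\ \wedge\ \gamma'\in X\bigr).\]
In $L_\zeta$ it holds of every ordinal, so its negation is $\varphi_j$ for some $j\in J$. The statement thus holds of $\zeta$ in $L_{\delta_j}$, and so $X$ meets $(\delta_i,\delta_j)$.

It follows that $\theta$ is a limit ordinal and that every cell containing $1$ at time $\zeta$ contains $1$ at time $\theta$. The other cells contain $0$ throughout $[\zeta,\Sigma]$. Hence $U^0$ loops from $\zeta$ to $\theta$, and $\theta=\Sigma$ by Theorem \ref{welch}(c).
\end{proof}

In the following construction, every ordinal $\xi$ tries to build a random real inside its own compact set. The numbers $n(\xi,\delta)$ bound the total measure in use, so that there is still room when $\zeta$ starts its attempt.

\begin{thm}\label{separation}
There is a real $y$ that is random over $L_\Sigma$ and satisfies $\lambda^y>\Sigma$. In particular, $y$ is not ITTM-random.
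\end{thm}
\begin{proof}
By recursion on $\delta<\Sigma$, we define compact sets $K_\xi^\delta$ for $\xi<\delta$, coded by subtrees of $2^{<\omega}$, such that:
\begin{itemize}
\item[(i)] $K_\xi^\delta\subseteq K_\xi^{\delta'}$ for $\xi<\delta'<\delta$;
\item[(ii)] for fixed $\delta$, the sets $K_\xi^\delta$ are pairwise disjoint;
\item[(iii)] $\mu(K_\xi^\delta)\leq2^{-n(\xi,\delta)-2}$, where $2^{-\infty}=0$.
\end{itemize}
Given $\xi<\delta$, let
\[H=2^\omega\setminus\bigcup_{\eta<\xi}K_\eta^\xi\quad\text{if }\delta=\xi+1,\qquad H=\bigcap_{\xi<\delta'<\delta}K_\xi^{\delta'}\quad\text{otherwise.}\]
If $\delta=\xi+1$, then $\mu(H)\geq1-\sum_i2^{-i-2}=1/2$ by (iii). We apply the first of the following cases that occurs.

\medskip
\textbf{Case 1}: $n(\xi,\delta)=\infty$ or $\mu(H)=0$. Let $K_\xi^\delta=\emptyset$.

\textbf{Case 2}: $n(\xi,\delta)=n(\xi,\delta')$ for some $\delta'\in(\xi,\delta)$. Let $K_\xi^\delta=H$, coded by the intersection of the earlier trees.

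\textbf{Case 3}: Otherwise. Choose the $<_L$-least tree coding a set $K_\xi^\delta\subseteq H$ with $0<\mu(K_\xi^\delta)\leq2^{-n(\xi,\delta)-2}$ such that every test in $L_\delta$ has a member disjoint from $K_\xi^\delta$.

\medskip
This preserves (i)--(iii). To find a set as in Case 3, we first pass to a compact subset of $H$ of positive measure. This is only necessary if $\delta=\xi+1$, and then we cover the sets $K_\eta^\xi$ by clopen sets of total measure below $3/4$ and take the complement. Next we remove one member of each test in $L_\delta$, choosing these so small that positive measure remains. Finally we intersect with a small basic open set in which the measure is positive. The resulting tree is arithmetical in any real that enumerates the earlier trees and the tests in $L_\delta$.

By compactness, the requirements on the tree are $\Delta_0$ in $L_\delta$, $L_\omega$ and the earlier trees. The construction is therefore a parameter-free $\Sigma_1$ recursion. It can be carried out in $L_\zeta$, which is admissible and satisfies that every set is countable. The statement that all its initial segments exist is $\Pi_2$, so it holds in $L_\Sigma$ as well.

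Now consider $\xi=\zeta$. By Lemma \ref{marker}, $(\zeta,\Sigma)$ splits into $\omega$ consecutive intervals on which $n(\zeta,\cdot)$ is constant, with increasing finite values. By induction, Case 3 applies at the first point of each interval and Case 2 at all its other points. So on each interval, $K_\zeta^\delta$ is constant and has positive measure. By compactness, there is
\[y\in\bigcap_{\zeta<\delta<\Sigma}K_\zeta^\delta.\]
As Case 3 applies cofinally often, $y$ passes all tests in $L_\Sigma$. By Theorem \ref{edst}(b), $y$ is random over $L_\Sigma$.

The statement $\forall\delta>\xi\ (y\in K_\xi^\delta)$ is $\Pi_1$ over $L_\Sigma[y]$ and holds for $\xi=\zeta$. If we had $L_\zeta[y]\prec_{\Sigma_2}L_\Sigma[y]$, it would also hold in $L_\Sigma[y]$ for some $\xi<\zeta$. Then $y\in K_\xi^{\zeta+1}\cap K_\zeta^{\zeta+1}$, contradicting (ii). So $y$ belongs to the semidecidable null set $B$ of Lemma \ref{dich}.
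\end{proof}

\begin{thm}\label{levels}
(a) Let $y$ be Cohen-generic over $L_{\Sigma^x}[x]$ or random over $L_{\Sigma^x+1}[x]$. If $x$ is recognizable from $y$, then $x$ is recognizable.

(b) For each $\beta<\Sigma$, there are an unrecognizable $x$ with $\Sigma^x=\Sigma$ and a real $y$, Cohen-generic over $L_\beta[x]$, such that $x$ is writable from $y$.

(c) There are an unrecognizable $x$ and a real $y$, random over $L_{\Sigma^x}[x]$, such that $x$ is writable from $y$.
\end{thm}
\begin{proof}
(a) Let $I$ be $\M$ or $\N$, respectively. By Theorem \ref{main}, it suffices to see that $y$ is $I$-generic relative to $x$. This is a relativization of results of \cite{AM} and \cite{CS2}. We derive it from the proof of Lemma \ref{reflect}, whose notation we use with $z=x$.

Let $P$ semidecide a set in $I$ in the oracle $x$. The set of $u$ for which $P^{x\oplus u}$ halts before $\zeta^x$ is in $I$ and has a Borel code in $L_{\Sigma^x}[x]$. The same holds for the sets in Claim 1, so $y$ avoids all of these. It remains to show that $y$ avoids the sets $D(\gamma,\Sigma^x)\setminus C$ of Claim 2, for then $P^{x\oplus y}$ does not halt.

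Let $I=\N$. The proof of Lemma \ref{marker}, relativized to $x$, gives a sequence $(\delta_i)_{i\in J}$ that is cofinal in $\Sigma^x$ and definable over $L_{\Sigma^x}[x]$. The ordered sum of the $<_{L[x]}$-least codes for the $\delta_i$ is a code for $\Sigma^x$ in $L_{\Sigma^x+1}[x]$. By Lemma \ref{tools}(b), the null sets in Claim 2 have codes there too, so $y$ avoids them.

Let $I=\M$ and suppose that $y\notin C$. As $C$ has a code in $L_{\Sigma^x}[x]$, genericity gives $s\subseteq y$ such that $C$ is meager in $[s]$. The statement `$D(\gamma,\delta)$ is meager in $[s]$ for some $\delta>\gamma$' is $\Sigma_1$ over $L_{\Sigma^x}[x]$. For each $\gamma<\zeta^x$, it is witnessed by $\delta=\zeta^x$ and hence holds in $L_{\zeta^x}[x]$. By $\Sigma_2$-elementarity, it holds in $L_{\Sigma^x}[x]$ for all $\gamma<\Sigma^x$. As $y$ avoids the resulting meager sets $D(\gamma,\delta)\cap[s]$, it lies in no $D(\gamma,\Sigma^x)$.

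\medskip
For (b), let $I=\M$, and for (c), let $I=\N$. For $\beta\leq\Sigma$, let $E_\beta$ be the set of all $(v,u)$ such that $u$ misses a dense set in $L_\beta[v]$, or fails a test in $L_\beta[v]$, respectively. Put
\[E_\beta^*=\{u:\{v:(v,u)\in E_\beta\}\notin I\}.\]
The set $E_\beta$ is $\Delta^1_1$ in any code for $\beta$, and so is $E_\beta^*$ by Theorem \ref{edst}(a). All sections $(E_\beta)_v$ are in $I$. Hence $E_\beta^*\in I$ by the Kuratowski--Ulam theorem or Fubini's theorem.

\medskip
\textbf{Claim}: If $\beta\leq\Sigma$, $\lambda^y>\Sigma$ and $y\notin E_\beta^*$, then some unrecognizable $x$ with $\Sigma^x=\Sigma$ and $(x,y)\notin E_\beta$ is writable from $y$.

Consider the set of all $v\notin L_\Sigma$ with $(v,y)\notin E_\beta$ and $L_\zeta[v]\prec_{\Sigma_2}L_\Sigma[v]$. By Lemma \ref{dich}, its complement is in $I$. It is $\Sigma^1_1$ in $y$ and a code for $\Sigma$, and such a code is writable from $y$. By Lemma \ref{tools}(a), the set has an element $x$ that is writable from $y$. Then $\Sigma^x=\Sigma$ and $x\notin L_{\lambda^x}$. Since every recognizable real $v$ belongs to $L_{\lambda^v}$ \cite[Section 3]{Ca1}, $x$ is not recognizable. This proves the claim.

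\medskip
(b) The reals outside $E_\beta^*\cup L_\zeta$ form a non-empty set that is $\Sigma^1_1$ in a parameter from $L_\Sigma$. By Lemma \ref{tools}(a) and (d), it has an element $y\in L_\Sigma$. The $\Sigma_1$ statement that $y$ is constructible holds in $L_\Sigma[y]$ and fails in $L_\zeta[y]$. So $\lambda^y>\Sigma$ by Lemma \ref{dich}, and the claim applies.

(c) Take $y$ from Theorem \ref{separation}. For $\beta<\Sigma$, the null set $E_\beta^*$ has a Borel code in $L_\Sigma$, so $y\notin E_\beta^*$. As $E_\Sigma=\bigcup_{\beta<\Sigma}E_\beta$, we get $y\notin E_\Sigma^*$. Let $x$ be given by the claim for $\beta=\Sigma$. Then $y$ passes all tests in $L_\Sigma[x]=L_{\Sigma^x}[x]$, and is random over this set by Theorem \ref{edst}(b).
\end{proof}

\section{Conclusion and Further Work}

An oracle that is typical relative to $x$, in the sense of any effectively linked ideal, does not help an ITTM to recognize $x$. We used linkedness both to bound halting times and to single out $x$, and we do not know whether the countable chain condition suffices.

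\medskip
\textbf{Question}: Does Theorem \ref{main} hold for every ccc $\sigma$-ideal that is generated by Borel sets and decidable on Borel codes?

\medskip
Solovay's work on encodable sets \cite{So} suggests a test case beyond the countable chain condition.

\medskip
\textbf{Question}: Suppose that every infinite subset of $\omega$ has an infinite subset from which $x$ is ITTM-recognizable. Is $x$ ITTM-recognizable?

\end{document}
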